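\documentclass[a4paper,10pt]{article}

\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GT}{\mathrm{G}_2}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\SM}{S^3\times S^3}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
  \LARGE\bfseries\boldmath Closed-form solutions of Hitchin's flow on \(\SM\)
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  We show that Hitchin's flow of left-invariant half-flat structures on
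  \(\SM\), in the presence of an additional circle symmetry, is a radial
  Kepler problem with variable mass. This equation is irreducible in every
  cohomology class: a solution that can be expressed by quadratures, linear
  differential equations, abelian functions and Painlev\'e transcendents is
  algebraic. We then find all the complete algebraic solutions, with or
  without the circle symmetry. They give the \(\GT\)-metrics of
  Bryant--Salamon and of Brandhuber--Gomis--Gubser--Gukov, and no others.
\end{abstract}

\section{Introduction}

The early examples of complete metrics with special holonomy were found by
integrating ordinary differential equations. Elliptic integrals give the
Atiyah--Hitchin metric \cite{AH}, and also the \(\GT\)-metrics whose
principal orbit is the flag manifold \cite{CS}. Hypergeometric functions give
a family of \(\mathrm{Spin}(7)\)-metrics with principal orbit \(S^7\)
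\cite{CGLP}. For the orbit \(\SM\), there is the \(\GT\)-metric of Bryant and
Salamon \cite{BS}, dating from 1989, and the one discovered in 2001 by
Brandhuber, Gomis, Gubser and Gukov \cite{BGGG}. We call these the BS and
BGGG metrics. Both live on \(S^3\times\bR^4\), and both have rational
coefficients in a suitable radial coordinate.

Many more complete \(\GT\)-metrics with principal orbit covered by \(\SM\)
are now known to exist. Bogoyavlenskaya \cite{Bog} proved that the BGGG
metric belongs to a one-parameter family, denoted \(\mathbb B_7\). Foscolo,
Haskins and Nordstr\"om \cite{FHN1} constructed the family \(\mathbb D_7\),
and further families on infinitely many manifolds \(M_{m,n}\), each
containing an asymptotically conical member. All of these admit an extra
isometric circle action, and the same authors have recently produced examples
that do not \cite{FHN2}. The proofs are qualitative, and they have added
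nothing to the list of formulae (cf.~\cite{BB}).

It is natural to ask whether the right special functions have simply not been
recognised. Dancer and Wang \cite{DW} studied Painlev\'e expansions in this
setting. Madsen and Salamon \cite{MS} wrote Hitchin's evolution equations
\cite{Hitchin} in terms of symmetric matrices, and pointed out a resemblance
to systems arising in Painlev\'e theory. In this paper we prove that the two
known formulae are exceptional.

The starting point, in Section~\ref{sec:kepler}, concerns the solutions with
circle symmetry, called \emph{planar} in \cite{MS}. We take as radial
coordinate the coefficient \(s\) of the \(3\)-form that is singled out by the
circle. The flow then becomes the equation \(d^2X/d\tau^2=-m/X^2\) of a
particle moving radially in the field of a variable mass, where \(\tau\) and
\(m\) are explicit rational functions of \(s\).

Section~\ref{sec:irred} establishes that this equation is irreducible. A
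solution is either an algebraic function of \(s\), or it cannot be obtained
by solving any finite sequence of first-order equations and of systems with
the Painlev\'e property (Theorem~\ref{thm:irred}). This holds for each
individual solution in each cohomology class, which matters because the
complete solutions are far from generic. The main step is an application of
the residue theorem, in which every collision makes the same contribution.

Algebraic solutions are the subject of Section~\ref{sec:alg}. A logarithmic
term at infinity leaves at most two possible asymptotic behaviours of a
non-conical end in each class. In the class of the \(\mathbb B_7\) family,
one is that of the BGGG metric, and a trace identity eliminates the other.

In the last section we drop the circle symmetry. Madsen and Salamon
conjectured that solutions which exist for infinite time are planar, and we
prove this for trajectories lying on an algebraic curve. Our main result,
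Theorem~\ref{thm:main}, follows: \emph{the BS and BGGG metrics are the only
complete solutions that are algebraic, and the only complete planar solutions
that have a closed form in \(s\)}. The first assertion is independent of any
choice of radial coordinate. The second is not, and Remark~\ref{rem:limits}
explains what it leaves open.

We use the framework and conventions of \cite{MS} throughout. The planar flow
was first reduced to a single second-order equation by Brandhuber
\cite{Brandhuber}, and the irrational exponents that we exploit appear in
\cite{FHN1}. The notion of irreducibility, and the division of its proof
according to transcendence degree, come from the work of Nishioka
\cite{Nishioka} and Umemura \cite{Umemura} on the first Painlev\'e equation.
Lemma~\ref{lem:branch} is an instance of Painlev\'e's scaling method, and the
corrected energy in Proposition~\ref{prop:curve} is a familiar device in the
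study of movable singularities; see for example \cite{FH}.

\section{Invariant half-flat structures}
\label{sec:setup}

Let \(M=\SM\), with a left-invariant coframe satisfying \(de^1=e^{35}\),
\(de^2=e^{46}\), and cyclically. An invariant half-flat structure
\((\omega,\gamma)\) is described in \cite{MS} by the class
\([\gamma]=(a,b)\in H^3(M,\bR)\) and two commuting symmetric matrices. The
action of \(\SO(4)\) diagonalises both, and the flow keeps them diagonal. So
there is no loss in taking
\begin{equation*}
  \begin{cases}
    \omega=p_1e^{12}+p_2e^{34}+p_3e^{56},\\
    \gamma=ae^{135}+be^{246}+d(q_1e^{12}+q_2e^{34}+q_3e^{56}).
  \end{cases}
\end{equation*}
The quartic invariant of \(\gamma\) is \(-F\), where
\[
  F=2\sum_{i<j}q_i^2q_j^2-\sum_iq_i^4+4(a-b)q_1q_2q_3
    -2ab\sum_iq_i^2-a^2b^2.
\]
We write \(V=p_1p_2p_3\) and \(F_i=\partial F/\partial q_i\), and let
\((i,j,k)\) be any permutation of \((1,2,3)\). By \cite[Section~5]{MS}, the
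evolution equations and the normalisation condition are
\begin{equation}
  \label{eq:flow}
  \dot q_i=p_i,\qquad 4V\frac{d}{dt}(p_jp_k)=F_i,\qquad 4V^2=F.
\end{equation}
The resulting Ricci-flat metric is \(dt^2+g(t)\), where \(g\) is the sum of
three blocks. Relative to \(e^{2i-1},e^{2i}\), the \(i\)th block is
\begin{equation}
  \label{eq:metric}
  \frac1{p_jp_k}
  \begin{pmatrix}
    q_jq_k+aq_i&\frac12(q_i^2-q_j^2-q_k^2-ab)\\[2pt]
    \frac12(q_i^2-q_j^2-q_k^2-ab)&q_jq_k-bq_i
  \end{pmatrix}.
\end{equation}
Its determinant is \(p_i^2\), so \(|V|\) is the volume density of \(g\).

Changing the signs of \(q_i,p_i,a,b\), for a single index \(i\), preserves
\eqref{eq:flow} and alters \(g\) by an automorphism of \(M\). We shall
therefore assume that
\[ p_1,\ p_2,\ p_3>0. \]
Multiplying \(a,b\) and the \(q_i\) by \(c^3>0\), and \(t\) by \(c\), merely
rescales the metric.

A solution is \emph{planar} if two of the functions \(q_i\) coincide, and
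\emph{diagonal} if all three do. It is \emph{algebraic} if its trajectory
\(t\mapsto(q_1,q_2,q_3)\) lies on an algebraic curve. This is so whenever the
\(q_i\) are algebraic functions of some parameter.

We call a solution \emph{complete} if it covers the union of the principal
orbits in a complete cohomogeneity one \(7\)-manifold. Such a manifold is
non-compact, by Bochner's theorem on Killing fields. The Cheeger--Gromoll
splitting theorem then forces it to have a singular orbit, since \(M\) has no
invariant Ricci-flat metric. The sign changes above allow us to reverse time,
so we can suppose that
\begin{equation}
  \label{eq:complete}
  t\in(0,\infty),\qquad
  g(t)\text{ is bounded and }V\to0\text{ as }t\to0.
\end{equation}
These are the only consequences of completeness that we need.

\section{Evolution equations: from Hitchin to Kepler}
\label{sec:kepler}

Consider a planar solution, labelled so that \(q_1=q_2=u\) and \(q_3=s\).
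Then
\begin{equation}
  \label{eq:GK}
  F=4Gu^2-K^2,\qquad\text{where}\quad G=(s+a)(s-b),\quad K=s^2+ab.
\end{equation}
Since \(\dot s>0\), we may use \(s\) as the independent variable, and we
denote \(d/ds\) by a prime.

\begin{proposition}
  \label{prop:kepler}
  For a planar solution, the functions \(X=(\dot u\dot s)^2\) and
  \(Y=2u/(\dot u\dot s)\) satisfy
  \begin{equation}
    \label{eq:XY}
    X'=GY,\qquad Y'=-\frac{K^2}{2X^2}.
  \end{equation}
  Conversely, a real solution of \eqref{eq:XY} with \(X>0\) and \(GXY^2>K^2\)
  gives a solution of \eqref{eq:flow} on setting
  \[ u=\tfrac12Y\sqrt X,\qquad dt=\frac{\sqrt F}{2X}\,ds. \]
\end{proposition}

\begin{proof}
  Put \(v=\dot u\dot s\). We have \(F_1=4Gu\), \(V\dot s=v^2\) and
  \(\dot u/\dot s=V^2/v^3\). So the equation with \(i=1\) and the
  normalisation in \eqref{eq:flow} read
  \begin{equation}
    \label{eq:uv}
    v'=\frac{Gu}{v^2},\qquad u'=\frac{F}{4v^3}.
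  \end{equation}
  Hence \((v^2)'=2Gu/v\) and \((u/v)'=(F-4Gu^2)/(4v^4)=-K^2/(4v^4)\), which
  is \eqref{eq:XY}. These steps can be reversed, and the equation with
  \(i=3\) follows from the others by differentiating \(4V^2=F\).
\end{proof}

Let \(\tau\) be a cubic polynomial in \(s\) with \(\tau'=G\). The system
\eqref{eq:XY} is then
\begin{equation}
  \label{eq:kepler}
  \frac{d^2X}{d\tau^2}=-\frac m{X^2},\qquad
  m=\frac{K^2}{2G}=\frac{(s^2+ab)^2}{2(s+a)(s-b)}.
\end{equation}
This is the two-body problem with variable mass \cite{Mes}, at zero angular
momentum. The velocity is \(Y\), and the energy obeys
\begin{equation}
  \label{eq:energy}
  E=\tfrac12Y^2-\frac mX,\qquad E'=-\frac{m'}X.
\end{equation}
The velocity is visible in the metric, since \eqref{eq:metric} gives
\begin{equation}
  \label{eq:g11}
  g_{11}=\tfrac12(s+a)Y,\qquad g_{22}=\tfrac12(s-b)Y.
\end{equation}
We shall also consider complex solutions of \eqref{eq:XY}. Note that
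\((X,Y)\) can be multiplied by any cube root of unity.

\begin{example}[Diagonal solutions]
  \label{ex:diag}
  In every class, \eqref{eq:uv} is solved by \(u=s\) and \(v^3=F/4\). Thus
  \[
    16X^3=\bigl(3s^4+4(a-b)s^3-6abs^2-a^2b^2\bigr)^2,\qquad XY^2=4s^2.
  \]
  The classes \((1,0)\) and \((0,-1)\) with \(s>0\), and the class \((-1,1)\)
  with \(s>1\), give the three descriptions of the BS metric
  \cite[Section~2.1]{Brandhuber}. The zero class gives the cone over the
  nearly-K\"ahler structure.
\end{example}

\begin{example}[The BGGG metric]
  \label{ex:BGGG}
  When \((a,b)=(-1,1)\), there is the rational solution
  \[
    X=\tfrac12(s-1)^2(s+1),\qquad Y=\frac{3s+1}{2(s-1)}.
  \]
  Putting \(s=\frac29r^2-1\), we find \(u=\frac1{18}(r^3-3r)\). For \(r>3\)
  this is the BGGG metric, as presented in \cite[equation~(35)]{Brandhuber}.
\end{example}

\section{Irreducibility}
\label{sec:irred}

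We adopt a generous notion of closed form. The fields in the next definition
consist of meromorphic functions on a disc \(\Delta\) in the \(s\)-plane, and
are closed under differentiation. The disc can be shrunk whenever necessary.

\begin{definition}
  \label{def:closed}
  A function of \(s\) has a \emph{closed form} if it belongs to the last
  field of a tower
  \[ \bC(s)=L_0\subset L_1\subset\dots\subset L_r, \]
  in which each extension \(L_{i+1}=L_i(y_1,\dots,y_n)\) is of one of two
  kinds:
  \begin{enumerate}
  \item[(i)] its transcendence degree is at most one;
  \item[(ii)] \(y=(y_1,\dots,y_n)\) solves a system \(y'=R(y)\), with \(R\)
    rational over \(L_i\), that has the Painlev\'e property.
  \end{enumerate}
  In (ii) we require only the following. If a local solution at a point of
  \(\Delta\) satisfies the algebraic relations of \(y\) over \(L_i\), and the
  denominators of \(R\) do not vanish identically on it, then it extends
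  meromorphically to \(\Delta\).
\end{definition}

Extensions of the first kind allow algebraic functions, integrals,
exponentials and solutions of arbitrary first-order algebraic differential
equations. The second kind allows solutions of linear equations of any order,
abelian functions, and the six Painlev\'e transcendents, with coefficients or
arguments taken from \(L_i\). In particular, the classical functions of
\cite{Umemura} have closed forms.

\paragraph{First-order equations.}
We begin by showing that \eqref{eq:XY} never reduces to a first-order
equation, whatever functions of \(s\) are admitted as coefficients.

\begin{proposition}
  \label{prop:curve}
  Let \(L\supset\bC(s)\) be a differential field with constants \(\bC\), and
  let \((X,Y)\) solve \eqref{eq:XY} in a differential extension of \(L\).
  Then the transcendence degree of \(L(X,Y)\) over \(L\) is not one.
\end{proposition}

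\begin{proof}
  Suppose that it is. Derivations extend uniquely to algebraic extensions, so
  we can assume that \(L\) is algebraically closed. Then \(L(X,Y)\) is the
  function field of a smooth projective curve over \(L\), on which \(X\) is a
  function of some degree \(N\geqslant1\). Set \(D=G^{-1}d/ds\), so that
  \[ D\tau=1,\qquad DX=Y,\qquad DY=-m/X^2,\qquad DE=-(Dm)/X. \]
  In this proof \(d\) is the differential on the curve, which annihilates
  \(L\). We shall compute the residues of
  \[
    \eta=\frac YX\,\frac{dX}X=\frac1m\bigl(Y\,dE-Y^2\,dY\bigr).
  \]

  Take a point of the curve, with local parameter \(z\), and expand functions
  in \(L((z))\). Let \(D_0\) act by \(D\) on the coefficients. Then
  \(D=D_0+(Dz)\,\partial_z\), because the two sides agree on \(L(z)\). Call
  the point \emph{fixed} if \(\ord Dz\geqslant1\); in this case
  \(\ord Df\geqslant\ord f\) for all \(f\). Otherwise \(\ord Dz=1-j\) with
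  \(j\geqslant1\), and
  \begin{equation}
    \label{eq:ord}
    \ord Df=\ord f-j\ \text{ if }\ord f\ne0,\qquad
    \ord Df\geqslant1-j\ \text{ if }\ord f=0.
  \end{equation}

  \emph{Points where \(X\) does not vanish.} If the point is not fixed, then
  \(Y\) has no pole by \eqref{eq:ord}, since \(DY\) has none. For the same
  reason \(X\) has no pole, and \(\eta\) is regular. If the point is fixed,
  then \(Y/X\) is regular, with value \(h\in L\) say. So \(\eta\) has a
  residue only when \(X\) has a pole, and at a pole of order \(e\) the
  residue is \(-eh\). Since \(D\) preserves the maximal ideal, evaluating
  \[ D(Y/X)+(Y/X)^2=-m/X^3 \]
  at such a pole gives \(Dh+h^2=0\). Therefore \(h=0\), or \(h=1/(\tau-c)\)
  for some \(c\in\bC\).

  \emph{Collisions.} Suppose that \(X\) has a zero of order \(e\). Then
  \(\ord DY=-2e\), so the point is not fixed, and \(\ord Y=e-j\). If \(e=j\),
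  then \eqref{eq:ord} gives \(-2e\geqslant1-e\), which is false. Hence
  \(e-2j=-2e\), and for some integer \(l\geqslant1\) we have
  \[ e=2l,\qquad j=3l,\qquad\ord Y=-l. \]
  Since \(\ord DE=-2l>-j\), the energy is regular at the point. Put
  \(w=1/Y\). From \(1/X=(1-2Ew^2)/(2mw^2)\) we obtain
  \[
    Dw=\frac{mw^2}{X^2}=\frac1{4mw^2}+O(1),\qquad
    DE=-\frac{Dm}{2mw^2}+O(1).
  \]
  So both \(W=E+2(Dm)w\) and \(DW\) are regular. It follows that
  \((Dz)\,\partial_zW\) is regular, whence
  \(\ord\partial_zW\geqslant3l-1\) and \(Y\,dW\) has no pole. As \(Y^2dY\) is
  exact, we conclude that
  \[
    \Res\eta=\frac1m\Res\Bigl(Y\,dW-2(Dm)\frac{dw}w\Bigr)=-e\,\frac{Dm}m.
  \]

  The orders of the zeros of \(X\) add up to \(N\). The residue theorem now
  yields
  \begin{equation}
    \label{eq:residue}
    N\,\frac{Dm}m+\sum_\nu\frac{e_\nu}{\tau-c_\nu}=0,
  \end{equation}
  where the \(e_\nu\) are positive integers and the sum may be empty. This is
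  an identity in \(\bC(s)\). Multiply it by \(\tau\) and let \(s\to\infty\).
  Since \(m\sim s^2/2\) and \(\tau\sim s^3/3\), we get
  \(\frac23N+\sum e_\nu=0\), a contradiction.
\end{proof}

\begin{remark}
  Identity \eqref{eq:residue} does hold, for suitable \(N\) and \(e_\nu\),
  when \(m^{-2}\) is a polynomial in \(\tau\) of degree at most two. These
  are the integrable mass laws found by Meshchersky \cite{Mes}. The
  obstruction in our case is that the mass grows without bound.
\end{remark}

\paragraph{Branching.}
A solution has only three branches around a single collision. However,
collisions can be made to cluster.

\begin{lemma}
  \label{lem:branch}
  Let \(s_0\) be a point of a disc \(\Delta\) with \(G(s_0)K(s_0)\ne0\), and
  let \(N\geqslant1\). There is a non-empty open set of initial values
  \((X(s_0),Y(s_0))\in\bC^2\) for which analytic continuation of \(X\) along
  loops in \(\Delta\) produces more than \(N\) values at \(s_0\).
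\end{lemma}

\begin{proof}
  Near \(s_0\) we can use \(\tau\) as a coordinate. Choose \(c\) with
  \(c^3=m(s_0)\), and substitute \(X=c\epsilon^2\xi\) and
  \(\tau=\tau(s_0)+\epsilon^3(T-T_0)\) in \eqref{eq:kepler}. As
  \(\epsilon\to0\), the equation converges for bounded \(T\) to
  \(d^2\xi/dT^2=-1/\xi^2\). The latter is solved by the cycloid
  \[ \xi=1-\cos\theta,\qquad T=\theta-\sin\theta. \]
  By Picard's theorem we can choose \(T_0\notin2\pi\bZ\) so that
  \(\theta-\sin\theta=T_0\) has infinitely many complex roots. At most two of
  them share a value of \(\cos\theta\), so there are roots
  \(\theta_0,\dots,\theta_N\) giving distinct values of \(\xi\). Join
  \(\theta_0\) to each of the others by a path avoiding \(2\pi\bZ\). These
  paths project to loops at \(T_0\), along which \(\xi\) continues
  analytically without vanishing. Continuous dependence on parameters and
  initial values shows that the \(N+1\) values remain distinct for small
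  \(\epsilon\ne0\) and all nearby initial data. For small \(\epsilon\), the
  corresponding loops in the \(s\)-plane lie in \(\Delta\).
\end{proof}

\begin{theorem}
  \label{thm:irred}
  Let \((X,Y)\) be a solution of \eqref{eq:XY}, in any class \((a,b)\). If
  one of the functions \(X\), \(Y\), \(u\) has a closed form, then all three
  are algebraic functions of \(s\).
\end{theorem}

\begin{proof}
  We have \(X^2=-K^2/(2Y')\), and \(4v^3u'=F\) with \(v^2=X\) by
  \eqref{eq:uv}. Here \(u'\not\equiv0\), since \(F\) cannot vanish
  identically for constant \(u\). So in each case \(X\) is algebraic over the
  last field of a tower as in Definition~\ref{def:closed}. It suffices to
  prove that \(X\) is algebraic over \(L_0\).

  If it is not, choose \(i\) so that \(X\) is algebraic over \(L_{i+1}\) but
  not over \(L_i\). Then \(Y=X'/G\) is also algebraic over \(L_{i+1}\). By
  Proposition~\ref{prop:curve}, \(X\) and \(Y\) are algebraically independent
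  over \(L_i\), so \(L_{i+1}=L_i(y)\) is an extension of kind (ii). Let
  \begin{equation}
    \label{eq:minpoly}
    X^N+A_1(y)X^{N-1}+\dots+A_N(y)=0
  \end{equation}
  be an equation for \(X\), with the \(A_\nu\) rational over \(L_i\). Let
  \(H\) be a common denominator for \(R\) and the \(A_\nu\), with
  \(H(y)\ne0\).

  Choose a countable differential subfield \(L^\circ\subset L_i\) containing
  \(s,a,b\), the coefficients of \(R\), \(H\) and the \(A_\nu\), and the
  coefficients of a finite set of generators for the ideal of relations of
  \(y\). The ring
  \[ B=L^\circ[y,H(y)^{-1},X,X^{-1},Y] \]
  is closed under differentiation. Pick \(s_0\in\Delta\) at which no non-zero
  element of \(L^\circ\) has a zero or a pole. Evaluation at \(s_0\) then
  embeds \(L^\circ\) in \(\bC\).

  Now \(B\) is a domain, finitely generated over the polynomial ring
  \(L^\circ[X,Y]\). So there is a non-zero \(Q\in L^\circ[X,Y]\) such that
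  every homomorphism \(L^\circ[X,Y]\to\bC\) not annihilating \(Q\) extends to
  \(B\) \cite[Proposition~5.23]{AM}. Thus, for all \((X_0,Y_0)\) outside an
  algebraic curve in \(\bC^2\), evaluation at \(s_0\) extends to a
  homomorphism \(\phi\colon B\to\bC\) sending \((X,Y)\) to \((X_0,Y_0)\). The
  map
  \[
    f\longmapsto\tilde f=\sum_{\nu\geqslant0}
    \frac{\phi(f^{(\nu)})}{\nu!}(s-s_0)^\nu
  \]
  is a homomorphism of differential rings, which sends each element of
  \(L^\circ\) to its Taylor series. The series \(\tilde y,\tilde X,\tilde Y\)
  solve a regular holomorphic initial value problem, and hence converge.

  The local solution \(\tilde y\) satisfies the relations of \(y\), and
  \(H(\tilde y)\ne0\). It therefore extends meromorphically to \(\Delta\). By
  \eqref{eq:minpoly}, the solution \(\tilde X\) has at most \(N\) branches
  over \(\Delta\). This holds for a dense set of initial values, in
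  contradiction to Lemma~\ref{lem:branch}.
\end{proof}

\section{Algebraic solutions}
\label{sec:alg}

Every branch of an algebraic function has a Puiseux expansion at every point,
with rational exponents and no logarithms. We apply this to \eqref{eq:XY},
written as
\begin{equation}
  \label{eq:second}
  \Bigl(\frac{X'}G\Bigr)'=-\frac{K^2}{2X^2}.
\end{equation}
The difference \(Z=X_1-X_2\) of two solutions satisfies
\begin{equation}
  \label{eq:diff}
  \Bigl(\frac{Z'}G\Bigr)'=\frac{K^2(X_1+X_2)}{2X_1^2X_2^2}\,Z.
\end{equation}

\paragraph{Expansions at infinity.}
The first constraint is valid in every cohomology class.

\begin{lemma}
  \label{lem:infinity}
  Let \((X,Y)\) be a solution of \eqref{eq:XY} by Puiseux series at
  \(s=\infty\), with \(XY^2\not\equiv4s^2\). Then only integer powers of
  \(s\) occur, \(Y\) has a finite limit \(Y_\infty\ne0\), and
  \(\kappa=9/(2Y_\infty^3)\) satisfies
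  \begin{equation}
    \label{eq:log}
    63\kappa^2+48(a-b)\kappa+9a^2+2ab+9b^2=0.
  \end{equation}
\end{lemma}

\begin{proof}
  Suppose that \(X\sim cs^\alpha\). The left-hand side of \eqref{eq:second}
  is \((c\alpha(\alpha-3)+o(1))s^{\alpha-4}\), and the right-hand side is
  asymptotic to \(-s^{4-2\alpha}/(2c^2)\). So either \(\alpha=3\), or
  \(\alpha=\frac83\) and \(c^3=\frac9{16}\).

  In the latter case, Example~\ref{ex:diag} provides a solution with the same
  leading term. If the difference had leading exponent \(\beta\), then
  \eqref{eq:diff} would give \(\beta(\beta-3)=\frac{16}9\). The roots
  \(\frac16(9\pm\sqrt{145})\) are irrational, so the two solutions coincide
  and \(XY^2=4s^2\), contrary to hypothesis.

  Hence \(\alpha=3\) and \(Y_\infty=3c\). Suppose that \(s^{-r}\) is the
  first non-integral power in \(X/s^3\). The second equation of \eqref{eq:XY}
  shows that the first such power in \(Y\) is \(s^{-r-1}\). The first
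  equation then says the same of \(X/s^3\), which is absurd. We can therefore
  write
  \[
    X=\tfrac13Y_\infty s^3\bigl(1+x_1s^{-1}+x_2s^{-2}+\cdots\bigr),\qquad
    Y=Y_\infty\bigl(1+y_1s^{-1}+y_2s^{-2}+\cdots\bigr).
  \]
  Put \(\sigma=a-b\). The equation for \(Y'\) gives
  \[
    y_1=\kappa,\qquad y_2=-\kappa x_1,\qquad
    y_3=\tfrac13\kappa(3x_1^2-2x_2+2ab),
  \]
  and the equation for \(X'\) gives
  \[
    x_1=\tfrac32(\sigma+\kappa),\qquad x_2=3(\sigma\kappa-ab-\kappa x_1).
  \]
  As \(GY\) is a derivative, it has no term in \(s^{-1}\). This means that
  \[
    0=y_3+\sigma y_2-ab\,y_1
     =\tfrac1{12}\kappa\bigl(63\kappa^2+48\sigma\kappa+9\sigma^2+20ab\bigr),
  \]
  which is \eqref{eq:log}.
\end{proof}

\paragraph{A trace identity.}
In the class \((-1,1)\), equation \eqref{eq:log} becomes
\((3\kappa-4)(21\kappa-4)=0\). The root \(\frac43\) belongs to
Example~\ref{ex:BGGG}. To exclude the other root, we must consider all the
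branches of an algebraic solution together.

\begin{proposition}
  \label{prop:trace}
  Let \((a,b)=(-1,1)\), and let \((X,Y)\) be a solution of \eqref{eq:XY} by
  algebraic functions, with \(XY^2\not\equiv4s^2\). Then \(\kappa=\frac43\)
  on every branch at infinity.
\end{proposition}

\begin{proof}
  Put \(n=s-1\), so that \(G=n^2\) and \(K=n(n+2)\). From \eqref{eq:energy},
  \begin{equation}
    \label{eq:E}
    E'=-\frac{n+2}X,\qquad XY^2=2XE+(n+2)^2.
  \end{equation}
  Let \(\Tr\) denote the trace from \(\bC(s,X,Y)\) to \(\bC(s)\). At any
  point, it is the sum over all the conjugate Puiseux series, each of which
  solves \eqref{eq:XY}. We shall compute \(\Tr(XY^2)\) and \(\Tr(E^3)\) both
  at \(n=0\) and at infinity.

  \emph{Finite points \(s_0\ne1\).} Let \(X\sim c(s-s_0)^\alpha\). Comparing
  orders in \eqref{eq:second}, we find that \(\alpha\in\{0,\frac23\}\) if
  \(s_0\ne-1\), and \(\alpha\in\{0,1,\frac43\}\) if \(s_0=-1\). In each case
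  the order of \(E'\) exceeds \(-1\). So \(E\) and \(XY^2\) are bounded.

  \emph{The point \(n=0\).} If \(X\sim cn^\alpha\), then \eqref{eq:second}
  gives either \(\alpha=0\), or \(\alpha=2\) and \(c^3=1\). When
  \(\alpha=0\), both \(Y'\) and \(X'\) are \(O(n^2)\). Then \(E\) is bounded,
  and \(XY^2\) is constant up to \(O(n^3)\).

  When \(\alpha=2\), we compare \(X\) with the exact solution
  \(cn^2(1+\frac12n)\) coming from Example~\ref{ex:BGGG}. By \eqref{eq:diff},
  the leading exponent \(\beta>2\) of a non-zero difference satisfies
  \(\beta(\beta-3)=4\), so \(\beta=4\). Thus
  \[
    X=cn^2\bigl(1+\tfrac12n+O(n^2)\bigr),\qquad
    Y=\frac{2c}n\bigl(1+\tfrac34n+O(n^2)\bigr).
  \]
  Together with \eqref{eq:E}, this gives
  \[ XY^2=4+8n+O(n^2),\qquad E^3=8n^{-3}+O(n^{-2}). \]

  It follows that \(\Tr(XY^2)\) is a polynomial in \(n\), and that
  \(\Tr(E^3)\) is a Laurent polynomial in \(n\). Let \(N_0\) be the number of
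  conjugates with \(\alpha=2\). Then the coefficient of \(n\) in
  \(\Tr(XY^2)\), and that of \(n^{-3}\) in \(\Tr(E^3)\), are both equal to
  \(8N_0\).

  \emph{Infinity.} Lemma~\ref{lem:infinity} applies to every conjugate. Put
  \(z=\kappa/n\), and define power series \(x,y,f,w\) in \(z\), each with
  constant term \(1\), by
  \[
    X=\tfrac13Y_\infty n^3x,\qquad Y=Y_\infty y,\qquad
    E=\tfrac12Y_\infty^2f,\qquad w=\frac{1+2z/\kappa}x.
  \]
  Equations \eqref{eq:XY} and \eqref{eq:E} become
  \[
    3x-z\frac{dx}{dz}=3y,\qquad\frac{dy}{dz}=w^2,\qquad
    \frac{df}{dz}=\frac43w.
  \]
  Setting \(\delta=2/\kappa-\frac32\), we solve these term by term:
  \begin{align*}
    x&=1+\tfrac32z+3\delta z^2+\cdots,&
    y&=1+z+\delta z^2+\cdots,\\
    w&=1+\delta z-\tfrac92\delta z^2+\cdots,&
    f&=1+\tfrac43z+\tfrac23\delta z^2-2\delta z^3+\cdots.
  \end{align*}
  The coefficient of \(z^2\) in \(xy^2\) is \(4+5\delta\), and that of
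  \(z^3\) in \(f^3\) is \(\frac{64}{27}-\frac23\delta\). Since
  \(Y_\infty^3=9/(2\kappa)\), a single conjugate makes the following
  contributions:
  \[
    \renewcommand{\arraystretch}{1.4}
    \begin{array}{cc|cc}
      \kappa&\delta&\text{coefficient of }n\text{ in }XY^2
        &\text{coefficient of }n^{-3}\text{ in }E^3\\
      &&\frac32\kappa(4+5\delta)
        &\frac{81}{32}\kappa\bigl(\frac{64}{27}-\frac23\delta\bigr)\\
      \hline
      \frac43&0&8&8\\
      \frac4{21}&9&14&-\frac74
    \end{array}
  \]
  If there are \(N_1\) conjugates of the first type and \(N_2\) of the
  second, then
  \[ 8N_1+14N_2=8N_0=8N_1-\tfrac74N_2. \]
  Therefore \(N_2=0\).
\end{proof}

\section{Complete metrics}
\label{sec:complete}

We return to real solutions of the full system \eqref{eq:flow}, with \(g\)
positive definite. The next result verifies the conjecture at the end of
\cite{MS} for algebraic trajectories.

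\begin{proposition}
  \label{prop:planar}
  An algebraic solution that exists for all large \(t\) is planar. More
  precisely, either it is diagonal, or it can be labelled so that
  \(q_1\equiv q_2\to\infty\) and \(q_3/q_1\to0\).
\end{proposition}

\begin{proof}
  The mean curvature \(\dot V/V\) of the orbits satisfies
  \(\frac d{dt}(\dot V/V)\leqslant-\frac16(\dot V/V)^2\), because the metric
  is Ricci-flat. So \(V^{1/6}\) is concave. Being positive on a half-line, it
  is non-decreasing. Now \(p_1+p_2+p_3\geqslant3V^{1/3}\), so at least one of
  the increasing functions \(q_i\) tends to infinity.

  Each \(q_i\) is an algebraic function of each of the others. We can
  therefore assume that \(q_1\geqslant q_2\geqslant q_3\) for large \(t\),
  and expand in Puiseux series at \(z=q_1=\infty\). In this proof a prime
  denotes \(d/dz\). The \(p_i\) have such expansions too, since
  \(p_i=q_i'p_1\) and \(4V^2=F\). Any non-zero Puiseux series satisfies
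  \(f'=O(f/z)\). Put \(c_i=\lim q_i/z\), so that
  \(1=c_1\geqslant c_2\geqslant c_3\geqslant0\).

  Subtracting two of the equations \eqref{eq:flow}, we find that
  \(Z=q_1-q_2\) obeys
  \begin{equation}
    \label{eq:Z}
    Vp_1(p_1p_3Z')'=\bigl((q_1+q_2)^2-(q_3-a)(q_3+b)\bigr)Z.
  \end{equation}

  Suppose first that \(c_3=0\). Then \(F/z^4\to-(1-c_2^2)^2\), and since
  \(F>0\) we must have \(c_2=1\) and \(F=o(z^4)\). In particular
  \(p_2\sim p_1\). If \(Z\not\equiv0\), the left-hand side of \eqref{eq:Z} is
  \(O(V^2Z/z^2)=o(z^2Z)\), whereas the right-hand side is asymptotic to
  \(4z^2Z\). Hence \(q_1\equiv q_2\).

  Now suppose that \(c_3>0\), so that \(p_i\sim c_ip_1\). If \(V\) has
  leading exponent \(\alpha\), then \(V/p_i\) has leading exponent
  \(\frac23\alpha\), and
  \[
    F_i=4Vp_1(V/p_i)'=\bigl(\tfrac23\alpha+o(1)\bigr)\frac F{c_iz}.
  \]
  Multiplying by \(c_i/z^3\) and passing to the limit, we see that the three
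  numbers \(c_i^2(c_j^2+c_k^2-c_i^2)\) are equal. The one with \(i=3\) is
  positive, so they all are. The difference of those with indices \(i\) and
  \(j\) is \((c_i^2-c_j^2)(c_k^2-c_i^2-c_j^2)\), and it follows that
  \(c_1=c_2=c_3=1\).

  Thus \(V^2\sim\frac34z^4\) and \(p_i\sim V^{1/3}\). If \(Z\) had leading
  exponent \(\beta\), then \eqref{eq:Z} would give
  \(\frac34\beta(\beta+\frac13)=3\). The roots \(\frac16(-1\pm\sqrt{145})\)
  are irrational, so \(q_1\equiv q_2\). The same argument applies to
  \(q_1-q_3\), and the solution is diagonal.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Consider a complete solution of Hitchin's flow of left-invariant half-flat
  structures on \(\SM\). Suppose that either
  \begin{enumerate}
  \item[(i)] it is algebraic, or
  \item[(ii)] it is planar, and one of \(u\), \(X\), \(Y\) or the metric
    coefficient \(g_{11}\) has a closed form as a function of \(s\).
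  \end{enumerate}
  Then, up to scaling and finite coverings, the associated metric is the BS
  metric or the BGGG metric.
\end{theorem}

\begin{proof}
  By \eqref{eq:g11} and Theorem~\ref{thm:irred}, (ii) implies (i). So assume
  (i), and normalise as in \eqref{eq:complete}. By
  Proposition~\ref{prop:planar} we have \(q_1=q_2=u\to\infty\) and \(q_3=s\),
  with \(s\equiv u\) or \(s/u\to0\).

  The coefficients \eqref{eq:g11} are positive, so \(Y\) never vanishes. As
  \(Y\) has the sign of \(u\), we have
  \[ u>0,\qquad Y>0,\qquad s>\max\{-a,b\} \]
  for all \(t\). By \eqref{eq:XY}, \(Y\) is decreasing. If \(s\) stayed
  bounded as \(t\to\infty\), then so would \(X\) and \(u=\frac12Y\sqrt X\).
  Hence \(s\) ranges over an interval \((s_0,\infty)\), where
  \(s_0\geqslant\max\{-a,b\}\).

  Next let \(t\to0\). The function \(p_3\) is bounded, since its square is
  the determinant of a block of \(g\). Therefore \(X=Vp_3\to0\). Moreover,
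  \eqref{eq:GK} and \eqref{eq:g11} show that
  \[ K^2=4Xg_{11}g_{22}-4V^2\to0. \]
  We conclude that
  \begin{equation}
    \label{eq:s0}
    s_0^2=-ab,\qquad s_0\geqslant\max\{-a,b\}.
  \end{equation}

  Suppose that the solution is diagonal. Then \(s_0\geqslant0\), and
  \(F\to0\) gives \(s_0^2\,G(s_0)=0\). If \(s_0=0\), then \eqref{eq:s0} shows
  that \((a,b)\) is zero, or a positive multiple of \((1,0)\) or \((0,-1)\).
  If \(s_0>0\), then \(s_0\) equals \(-a\) or \(b\), and \eqref{eq:s0} gives
  \(-a=b=s_0\). The zero class yields the cone, which is singular at its
  vertex. The others yield the BS metric, by Example~\ref{ex:diag}.

  Suppose finally that \(s/u\to0\). Lemma~\ref{lem:infinity} applies, and
  \(\kappa>0\) because \(Y>0\). The quadratic form \(9a^2+2ab+9b^2\) is
  positive definite, so \eqref{eq:log} forces \(a<b\). The numbers \(-a\) and
  \(b\) then have positive sum and product \(s_0^2\), so they are
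  non-negative. Neither exceeds \(s_0\), and it follows that
  \(-a=b=s_0>0\). We rescale so that \(s_0=1\).

  Proposition~\ref{prop:trace} now gives \(\kappa=\frac43\), that is,
  \(Y_\infty=\frac32\). Let \(Z\) be the difference between \(X\) and the
  solution of Example~\ref{ex:BGGG}. Then \(Z\to0\) as \(s\to1\), and
  \(Z'/G\to0\) as \(s\to\infty\). If \(Z\not\equiv0\), there is a point at
  which \(Z\) and \(Z'\) are non-zero and have the same sign. The coefficient
  of \(Z\) in \eqref{eq:diff} is positive, as is \(G\), so \(|Z'/G|\)
  increases from that point onwards. This is impossible. Hence \(Z\equiv0\),
  and we have the BGGG metric.
\end{proof}

All the complete solutions constructed in \cite{Bog,FHN1} are planar. We
therefore have:

\begin{corollary}
  Apart from the BS and BGGG metrics, no member of the families
  \(\mathbb B_7\) and \(\mathbb D_7\) is algebraic or has a closed form in
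  \(s\). The same is true of every complete metric on the manifolds
  \(M_{m,n}\) constructed in \cite{FHN1}, including the asymptotically
  conical ones.\qed
\end{corollary}

\begin{remark}
  \label{rem:limits}
  Two questions are not settled by Theorem~\ref{thm:main}. First, part (ii)
  concerns the coordinate \(s\), or any coordinate algebraically related to
  it. It does not exclude a parametric formula in which \(s\) and \(u\) are
  both transcendental functions of some other variable. Second, for complete
  solutions that are not planar, such as those of \cite{FHN2}, we have proved
  only that the trajectory is not algebraic. The Atiyah--Hitchin metric shows
  that this is weaker than the absence of a closed form. We conjecture that
  Theorem~\ref{thm:irred} holds for the three-function system
  \eqref{eq:flow}, with \(q_3\) as independent variable. This would remove
  the planarity assumption from part (ii).
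\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AH} M.~F. Atiyah and N.~J. Hitchin, \emph{The geometry and dynamics
  of magnetic monopoles}, Princeton University Press, 1988.

\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to
  commutative algebra}, Addison-Wesley, 1969.

\bibitem{BB} Ya.~V. Bazaikin and O.~A. Bogoyavlenskaya, Complete Riemannian
  \(\GT\) holonomy metrics on deformations of cones over \(\SM\),
  arXiv:1301.6379.

\bibitem{Bog} O.~A. Bogoyavlenskaya, On a new family of complete
  \(\GT\)-holonomy Riemannian metrics on \(S^3\times\bR^4\), \emph{Sib. Math.
  J.} 54 (2013).

\bibitem{Brandhuber} A.~Brandhuber, \(\GT\) holonomy spaces from invariant
  three-forms, \emph{Nuclear Phys. B} 629 (2002), arXiv:hep-th/0112113.

\bibitem{BGGG} A.~Brandhuber, J.~Gomis, S.~S. Gubser and S.~Gukov, Gauge
  theory at large \(N\) and new \(\GT\) holonomy metrics, \emph{Nuclear Phys.
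  B} 611 (2001), arXiv:hep-th/0106034.

\bibitem{BS} R.~L. Bryant and S.~M. Salamon, On the construction of some
  complete metrics with exceptional holonomy, \emph{Duke Math. J.} 58 (1989).

\bibitem{CS} R.~Cleyton and A.~Swann, Cohomogeneity-one \(\GT\)-structures,
  \emph{J. Geom. Phys.} 44 (2002), arXiv:math/0111056.

\bibitem{CGLP} M.~Cveti\v{c}, G.~W. Gibbons, H.~L\"u and C.~N. Pope, New
  complete non-compact \(\mathrm{Spin}(7)\) manifolds, \emph{Nuclear Phys. B}
  620 (2002), arXiv:hep-th/0103155.

\bibitem{DW} A.~Dancer and M.~Y. Wang, Painlev\'e expansions, cohomogeneity
  one metrics and exceptional holonomy, \emph{Comm. Anal. Geom.} 12 (2004),
  887--926.

\bibitem{FH} G.~Filipuk and R.~G. Halburd, Movable algebraic singularities of
  second-order ordinary differential equations, \emph{J. Math. Phys.} 50
  (2009).

\bibitem{FHN1} L.~Foscolo, M.~Haskins and J.~Nordstr\"om, Infinitely many new
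  families of complete cohomogeneity one \(\GT\)-manifolds: \(\GT\) analogues
  of the Taub--NUT and Eguchi--Hanson spaces, \emph{J. Eur. Math. Soc.} 23
  (2021), arXiv:1805.02612.

\bibitem{FHN2} L.~Foscolo, M.~Haskins and J.~Nordstr\"om, Complete noncompact
  \(\GT\)-manifolds with ALC asymptotics, arXiv:2604.14704.

\bibitem{Hitchin} N.~J. Hitchin, Stable forms and special metrics,
  \emph{Contemp. Math.} 288 (2001).

\bibitem{MS} T.~B. Madsen and S.~Salamon, Half-flat structures on \(\SM\),
  \emph{Ann. Global Anal. Geom.} 44 (2013), arXiv:1211.6845.

\bibitem{Mes} I.~V. Meshchersky, \"Uber die Integration der
  Bewegungsgleichungen im Probleme zweier K\"orper von ver\"anderlicher
  Masse, \emph{Astron. Nachr.} 159 (1902).

\bibitem{Nishioka} K.~Nishioka, A note on the transcendency of Painlev\'e's
  first transcendent, \emph{Nagoya Math. J.} 109 (1988).

\bibitem{Umemura} H.~Umemura, Second proof of the irreducibility of the first
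  differential equation of Painlev\'e, \emph{Nagoya Math. J.} 117 (1990).

\end{thebibliography}

\end{document}
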